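\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ann}{{\rm ann}}
\def\KK{{\mathbb K}}

\begin{document}
\title{On the Ext Criterion for Extensions of Rational Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Iovanov's characterization, by a topological and a homological condition, of the coalgebras $C$ whose rational $C^*$-modules are closed under extensions. The proof rests on one lemma of linear algebra. It shows that the homological condition alone is sufficient, even when it is imposed only on indecomposable injective comodules. An example shows that the topological condition alone is not sufficient, and that closure under extensions is not left-right symmetric.
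\end{abstract}

\maketitle

\section*{Introduction and Preliminaries}

A subcategory of a module category which is closed under submodules, quotients and direct sums is localizing when it is also closed under extensions. A basic case in which this may or may not happen is that of the comodules over a coalgebra $C$, viewed as the rational modules over the dual algebra $C^*$. When it does happen for left modules, $C$ is said to have a left torsion Rat functor.

The problem of recognizing these coalgebras goes back to the 1970s; see \cite{R1,Sh,L,CNO,Cu,TT}, and \cite{P} for higher Ext groups in the conilpotent case. Radford \cite{R1} showed that it is enough for the open left ideals of $C^*$ to be finitely generated, and Teply and Torrecillas \cite{TT} showed that this is not necessary. A complete characterization was found by Iovanov \cite[Theorem 3.7]{I1}:

\vspace{.3cm}

\noindent{\bf Theorem} \emph{Rational left $C^*$-modules are closed under extensions if and only if products of open ideals of $C^*$ are open and $\Ext^1_{C^*}(C_0,C)=0$.}

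\vspace{.3cm}

In \cite{I2} the theorem is restated in a sharper form, which asks only that $\Ext^1_{C^*}(S,E)=0$ for simple comodules $S$ and indecomposable injective comodules $E$. The original proof is the only one we know. It uses the topological condition to obtain local finiteness of $C$, and then to show that the radical series of certain rational modules has finite dimensional factors and stabilizes. This allows a non-rational extension to be reduced to one whose kernel has simple socle and infinite Loewy length.

We give a direct argument which needs none of these steps, and does not use the topological condition at all. Thus it proves both forms of the theorem, and more:

\vspace{.3cm}

\noindent{\bf Theorem} \emph{Rational left $C^*$-modules are closed under extensions if and only if $\Ext^1_{C^*}(S,E)=0$ for all simple right comodules $S$ and indecomposable injective right comodules $E$, and if and only if $\Ext^1_{C^*}(C_0,C)=0$. In this case products of open ideals are open.}

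\vspace{.3cm}

The idea is as follows. The annihilator of an element of an extension is the kernel of a map from an open left ideal into a direct sum of indecomposable injectives. The vanishing of Ext makes each component of this map continuous, and then the whole map is continuous by linear algebra. The argument consists of Lemma \ref{l.open} and one paragraph in the proof of Theorem \ref{t.main}. The same lemma gives a short proof of the equivalent forms of the topological condition (Proposition \ref{p.finite}). Section 3 is not needed for any of this; it shows that the homological condition cannot be dropped.

Reading the Ext condition in terms of maps from an open ideal to an injective comodule is already done in \cite[Section 3]{I1}. Lemma \ref{l.open} is an elementary relative of Chase's lemma on maps from products to direct sums \cite{Ch}, and products are also played against sums in \cite[Section 1]{I1}. We claim no novelty for the lemma itself, only for this use of it.

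\vspace{.4cm}

\noindent{\bf Basic properties and notations.}
Throughout, $C$ is a coalgebra over an arbitrary field $\KK$, $C_0$ is its coradical and $A=C^*$. Unless we say otherwise, modules are left $A$-modules and comodules are right $C$-comodules. The groups $\Ext^1$ are taken in the category of all $A$-modules, while an injective comodule is an injective object of the category of comodules.

Orthogonals between $C$ and $A$ are denoted by $\perp$, so $X^{\perp\perp}=X$ for a subspace $X\subseteq C$. A subspace of $A$ is \emph{open} (equivalently, closed and cofinite) if it equals $X^\perp$ for a finite dimensional $X\subseteq C$. Finite intersections of open subspaces are open, and so is any subspace containing an open one. We use only the following textbook facts \cite[Chapters 1--3]{DNR}.

\begin{itemize}
\item[(F1)] Every finite dimensional subspace of $C$ lies in a finite dimensional subcoalgebra. The open two-sided ideals are the orthogonals of such subcoalgebras. Hence every open subspace contains an open two-sided ideal.
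\item[(F2)] Comodules form the full subcategory of \emph{rational} modules, those in which every element has open annihilator. In particular, for a left ideal $I$, the module $A/I$ is rational if and only if $I$ is open.
\item[(F3)] The comodule $C$ is injective. It is a direct sum of indecomposable injective comodules, and each indecomposable injective comodule occurs in this sum. Likewise, $C_0$ is a direct sum of simple comodules, and each simple comodule occurs.
\item[(F4)] The coaction embeds a comodule $N$ in $N\otimes C$, a direct sum of copies of $C$. If $V^\perp N=0$ for a subcoalgebra $V$, the image lies in $N\otimes V$, a direct sum of copies of $V$.
\end{itemize}

We write $V\wedge W=\Delta^{-1}(V\otimes C+C\otimes W)$. The coalgebra $C$ is \emph{locally finite} if $V\wedge W$ is finite dimensional for all finite dimensional subspaces $V,W$. By (F1), it suffices to test subcoalgebras.

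\section{Open kernels and finite dimensional extensions}

We begin with the lemma, which involves only the vector space structure of $C$.

\begin{lemma}\label{l.open}
Let $I$ be an open subspace of $C^*$, and let $f:I\to\bigoplus_j V_j$ be a linear map to a direct sum of vector spaces. If each component $f_j:I\to V_j$ has open kernel, then $f$ has open kernel.
\end{lemma}
\begin{proof}
Write $I=X^\perp$ and $\ker f_j=X_j^\perp$ with $X$ and $X_j$ finite dimensional. Then $\ker f=(X+\sum_jX_j)^\perp$. Suppose that $X+\sum_jX_j$ is infinite dimensional. Then we can choose, one after another, indices $j_n$ and elements
$$c_n\in X_{j_n}\setminus(X+X_{j_1}+\dots+X_{j_{n-1}}),\qquad n=1,2,\dots$$
The $j_n$ are distinct and the $c_n$ are linearly independent modulo $X$. So there is $a\in X^\perp=I$ with $a(c_n)=1$ for all $n$. But then $f_{j_n}(a)\neq0$ for all $n$, which is impossible since $f(a)$ lies in the direct sum.
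\end{proof}

As a first application, we recover the equivalent forms of the topological condition. They are due to Iovanov \cite[Section 1]{I1}, the equivalence of (ii) and (iii) going back to \cite[Lemma 2.10]{CNO}.

\begin{proposition}\label{p.finite}
For a coalgebra $C$, the following are equivalent:\\
(i) Finite dimensional rational left $C^*$-modules are closed under extensions.\\
(ii) The product of any two open two-sided ideals of $C^*$ is open.\\
(iii) $C$ is locally finite, and $V^\perp W^\perp=(V\wedge W)^\perp$ for all finite dimensional subcoalgebras $V,W$.
\end{proposition}
\begin{proof}
(i)$\Rightarrow$(ii) Let $I=V^\perp$ and $J$ be open two-sided ideals. The module $J/IJ$ is killed by $I$, so it is rational, and by (F4) it embeds in a direct sum of copies of $V$. This gives a module map $f:J\to\bigoplus_jV$ with kernel $IJ$. Each $A/\ker f_j$ is an extension of $A/J$ by a submodule of $V$, so it is rational by (i). Thus each $\ker f_j$ is open, and $IJ$ is open by Lemma \ref{l.open}.

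(ii)$\Rightarrow$(i) If $M'$ and $M/M'$ are finite dimensional and rational, they are killed by open two-sided ideals $I$ and $J$, respectively. Then the open ideal $IJ$ kills $M$.

(ii)$\Leftrightarrow$(iii) The common kernel in $C\otimes C$ of the functionals $a\otimes b$, with $a\in V^\perp$ and $b\in W^\perp$, is $V\otimes C+C\otimes W$. As $ab=(a\otimes b)\circ\Delta$, we get $(V^\perp W^\perp)^\perp=V\wedge W$. Hence $V^\perp W^\perp$ is open exactly when $V\wedge W$ is finite dimensional and $V^\perp W^\perp=(V\wedge W)^\perp$.
\end{proof}

By (F1), condition (ii) is unchanged if one allows open left or right ideals. It is also left-right symmetric, and therefore so is (i).

\section{Arbitrary extensions and the vanishing of Ext}

We now come to the main result.

\begin{theorem}\label{t.main}
For a coalgebra $C$, the following are equivalent:\\
(i) Rational left $C^*$-modules are closed under extensions.\\
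(ii) $\Ext^1(S,E)=0$ for all simple comodules $S$ and injective comodules $E$.\\
(iii) $\Ext^1(S,C)=0$ for all simple comodules $S$.\\
(iv) $\Ext^1(C_0,C)=0$.\\
(v) $\Ext^1(S,E)=0$ for all simple comodules $S$ and indecomposable injective comodules $E$.\\
When these hold, so do the equivalent conditions of Proposition \ref{p.finite}.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) By (i), an extension of $S$ by $E$ is an exact sequence of comodules, so it splits.

(ii)$\Rightarrow$(iii)$\Rightarrow$(v) and (iii)$\Leftrightarrow$(iv) follow from (F3), since $\Ext^1$ is additive and turns direct sums in its first variable into products.

(v)$\Rightarrow$(i) Let $M'\subseteq M$ be modules with $M'$ and $M/M'$ rational, and let $m\in M$. The left ideal $I=\{a\in A\mid am\in M'\}$ is open, because $M/M'$ is rational. By (F3) and (F4), we may assume that $M'\subseteq\bigoplus_jE_j$ with each $E_j$ an indecomposable injective comodule. Consider the module map
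$$f:I\longrightarrow\bigoplus_jE_j,\qquad f(a)=am,$$
whose kernel is $\ann(m)$. Since $A/I$ is a finite dimensional comodule, (v) and induction on length give $\Ext^1(A/I,E_j)=0$. So each component $f_j$ extends to a module map $A\to E_j$; that is, $f_j(a)=ae_j$ for some $e_j\in E_j$. Then $\ker f_j=I\cap\ann(e_j)$ is open. By Lemma \ref{l.open}, $\ann(m)$ is open. Hence $M$ is rational.

Finally, condition (i) of Proposition \ref{p.finite} is a special case of (i).
\end{proof}

In particular, (i) is equivalent to the conjunction of any condition of Proposition \ref{p.finite} with any of (ii)--(v). This is \cite[Theorem 3.7]{I1} with all its alternative formulations, including the one in \cite{I2}. The statement in \cite{I1} asks that products of closed cofinite ideals be ``closed'', and the reformulation accompanying it shows that closed and cofinite is meant. Theorem \ref{t.main} gives the characterization under either reading.

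\section{A coalgebra whose Rat functor is torsion on one side only}

Questions 1 and 2 of \cite{I1} ask whether the topological condition alone implies closure under extensions, and whether closure on one side implies closure on the other. Both are left open in \cite{I2}. The following example answers both in the negative. Growing bundles of parallel arrows are used for a different purpose in \cite[Section 5]{I1}, and the use of unbounded rank is in the spirit of Radford's work on non-coreflexive coalgebras \cite{R2}.

\begin{example}
Take the quiver with vertices $u,w,v_1,v_2,\dots$, a loop $x$ at $u$, and, for each $n\geq1$, one arrow $y_n:u\to v_n$ and $n$ arrows $z_{n1},\dots,z_{nn}:v_n\to w$. Let $C$ be its path coalgebra. Then $A$ consists of the formal, possibly infinite, linear combinations of paths, where $pq$ means $p$ followed by $q$.

For $N\geq1$, let $I_N$ consist of the formal combinations of those paths which begin with $x^N$ or meet some $v_n$ with $n>N$. These two-sided ideals are open, and every open subspace contains one of them. As a right ideal, $I_N$ is generated by the finitely many elements
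$$x^N,\qquad \sum_{n>N}v_n,\qquad x^i\sum_{n>N}y_n\quad(0\leq i<N).$$
Each of the generators of $I_{2N}$ is a product of two elements of $I_N$: the first is $x^Nx^N$, and the others are fixed by right multiplication by $\sum_{n>2N}v_n$. So $I_{2N}\subseteq I_N^2$, and \emph{products of open ideals are open}.

\emph{Rational right modules are closed under extensions.} This is a case of Radford's theorem \cite{R1}, and can be checked directly. Let $M'$ and $M/M'$ be rational right modules and $m\in M$. Choose $N$ with $mI_N\subseteq M'$. The module $mI_N$ is finitely generated and rational, so it is killed by $I_L$ for some $L\geq N$. Then $mI_{2L}\subseteq mI_NI_L=0$.

\emph{Rational left modules are not closed under extensions.} Put $R=uAu=\KK[[x]]$. We have $Aw=\KK w\oplus Z\oplus B$, where $Z$ consists of the formal combinations of the $z_{ni}$, and $B$ consists of the formal sums
$$\sum_{n\geq1}\sum_{i=1}^n r_{ni}\,y_nz_{ni},\qquad r_{ni}\in R.$$
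The algebra $A$ acts on $B$ through the homomorphism $A\to R$, $a\mapsto uau$. Let $B_0\subseteq B$ be the $R$-submodule of those sums for which the dimension of the $\KK$-span of $r_{n1},\dots,r_{nn}$ is bounded independently of $n$. Then:
\begin{itemize}
\item $B_0\neq B$, as one sees by taking $r_{ni}=x^i$;
\item $B=B_0+xB$, since the constant terms of the $r_{ni}$ span a space of dimension at most one;
\item $AZ\subseteq Z\oplus B_0$, since the $B$-component of $a\sum\lambda_{ni}z_{ni}$ has coefficients $r_{ni}=\lambda_{ni}r_n$ for some $r_n\in R$.
\end{itemize}
Let $B_1/B_0$ be the span of a maximal $R$-linearly independent subset of $B/B_0$, and put $T=B/B_1$. Then $T$ is a torsion $R$-module with $xT=T$. It is nonzero, because the nonzero module $B/B_0=x(B/B_0)$ cannot be free. So no power of $x$ kills $T$, and $T$ is infinite dimensional. On the other hand, each element of $T$ is killed by some $x^N$, hence by $I_N$, so $T$ is a rational $A$-module.

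By the third property, $Z\oplus B_1$ is an $A$-submodule of $Aw$, and we obtain an exact sequence
$$0\longrightarrow T\longrightarrow Aw/(Z\oplus B_1)\longrightarrow Aw/(Z\oplus B)\longrightarrow0.$$
The last term is killed by $I_1$, so it is rational. The middle term is cyclic and infinite dimensional, so it is not rational.
\end{example}

\noindent{\bf Closing Remarks.} The two conditions in Iovanov's theorem are therefore strictly comparable: the homological one implies the topological one, and not conversely. By Proposition \ref{p.finite} and Theorem \ref{t.main}, the coalgebra of the example is locally finite and its finite dimensional rational modules are closed under extensions, yet $\Ext^1(S,E)\neq0$ for some simple $S$ and some indecomposable injective $E$. Passing to the opposite coalgebra, this also gives negative answers to the two open questions of \cite[Section 2]{I2}.

\end{document}
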